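# Every real self-adjoint operator is a limit of Schrödinger operators and of point interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all strong and all norm resolvent limits of the operators $-\Delta+V$ with real $V\in C_c^\infty(\mathbb R^d)$, $d\ge2$, and of Laplacians with finitely many point interactions, $d=2,3$. In both cases the strong limits are all self-adjoint operators that commute with complex conjugation. The norm limits are those among them whose resolvent differs from the free one by a compact operator. With magnetic potentials the reality condition disappears. We also give an explicit point interaction scheme, with a rate, that converges in the norm resolvent sense to $-\Delta+m$ for signed measures $m$, and we determine the closure of the set of fixed-energy scattering matrices.

## 1. Introduction

### Previous results

Which operators can be approximated by point interactions, or by smooth potentials? The known answers treat particular targets.

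*Point interactions.* On the line, weak convergence of measures implies norm resolvent convergence, so point interactions approximate $-\Delta+m$ in that sense (Brasche, Figari and Teta [BFT]). In dimensions two and three, strong resolvent convergence was proved in [FHT, BFT, EN]. Brasche and Ožanová [BO] obtained norm resolvent convergence by replacing $-\Delta$ with $-\Delta+\varepsilon^2\Delta^2$. Recently Cafiero, Correggi and Fermi [CCF] treated bounded attractive potentials in an electromagnetic background. Their convergence is strong, and holds in norm when the background operator has compact resolvent.

*Potentials.* Norm resolvent approximations are known for point interactions [AGHH], $\delta$-interactions on hypersurfaces and networks [BEHL, H], and the one-dimensional $\delta'$-interaction [ENZ]. On graphs and thin tubular networks, every vertex coupling can be approximated [CET, EP].

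*Closure theorems.* Camar-Eddine and Seppecher [CS] proved that, for $d\ge3$, the Mosco closure of the forms $\int a(x)|\nabla u|^2$ is the set of Dirichlet forms. There the principal part varies, and all limits are Markovian.

We keep the principal part fixed and find every limit.

### New results

Let $H_0=-\Delta$ in $L^2=L^2(\mathbb R^d)$. To include hard obstacles, we call a self-adjoint operator $H$ in a closed subspace of $L^2$ a *Hamiltonian*. We extend $R_H=(H-i)^{-1}$ by zero on the orthogonal complement. Strong and norm resolvent convergence refer to $R_H$.

We say that $H$ is *real* if it commutes with complex conjugation, that is, $\overline{R_H\bar f}=R_H^*f$. It is *free outside* an open set $\Omega$ if
$$R_H(H_0-i)u=u\quad\text{for all }u\in H^2(\mathbb R^d)\text{ vanishing on }\Omega .$$
For densely defined $H$ this means that $Hu=-\Delta u$ for these $u$. The condition is empty when $\Omega=\mathbb R^d$.

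Consider three families:

- $\mathcal S(\Omega)$: the operators $-\Delta+V$ with $V\in C_c^\infty(\Omega;\mathbb R)$.
- $\mathcal M(\Omega)$: the operators $-(\nabla-iA)^2+V$ with $V$ as above and $A\in C_c^\infty(\Omega;\mathbb R^d)$.
- $\mathcal P(\Omega)$, for $d=2,3$: the local point interaction operators $-\Delta_{\alpha,Y}$ of [AGHH], with $Y\subset\Omega$ finite and $\alpha\in\mathbb R^Y$ (see Section 6).

**Theorem 1.** *Let $d\ge2$, let $\Omega\subset\mathbb R^d$ be nonempty, open and connected, and let $H$ be a Hamiltonian.*

1. *$H$ is a strong resolvent limit of operators in $\mathcal M(\Omega)$ if and only if it is free outside $\Omega$.*
2. *$H$ is a norm resolvent limit of operators in $\mathcal M(\Omega)$ if and only if it is free outside $\Omega$ and $R_H-R_{H_0}$ is compact.*
3. *In each of the two senses, the limits of $\mathcal S(\Omega)$ are exactly the real limits of $\mathcal M(\Omega)$. For $d=2,3$ the same holds for $\mathcal P(\Omega)$.*

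No locality or semiboundedness is required. For example, $+\Delta$, $\sqrt{-\Delta}$ and the reflection $f(x)\mapsto f(-x)$ are strong resolvent limits of operators $-\Delta+V_n$. Every unitary operator on $L^2$ is a strong limit of propagators $e^{-iH_n}$ with $H_n\in\mathcal M(\mathbb R^d)$.

The norm limits, both of smooth potentials and of point interactions, include:

- $\delta$- and $\delta'$-interactions on smooth closed hypersurfaces (compactness is proved in [BLL]);
- bounded smooth Dirichlet, Neumann and Robin obstacles;
- $-\Delta+W$ for any real compact self-adjoint $W$;
- real symmetric uniformly elliptic operators $-\nabla\cdot a\nabla$ with $a-1$ bounded and compactly supported.

For the operators studied in [BO] there is an explicit approximation, with no fourth-order term.

**Theorem 2.** *Let $d\in\{2,3\}$. Let $m$ be a finite real Radon measure such that for every $\eta>0$,*
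$$\int|u|^2\,d|m|\le\eta\|\nabla u\|^2+C_\eta\|u\|^2,\qquad u\in C_c^\infty(\mathbb R^d).\tag{1}$$
*Put*
$$Q_y=y+[-\tfrac h2,\tfrac h2)^d,\qquad Y_h=\{y\in h\mathbb Z^d:\ |y|\le 1/h,\ m(Q_y)\ne0\},\qquad \alpha_y=-1/m(Q_y).$$

1. *As $h\to0$, $-\Delta_{\alpha,Y_h}\to-\Delta+m$ in the norm resolvent sense.*
2. *If $m$ has compact support and $|m|(B(x,r))\le Cr^s$ for all $x,r$, where $d-2<s\le d$, then the resolvent error is $O(h^{\min(1,\,s-d+2)}|\log h|)$.*
3. *If $m\le0$, these operators are uniformly bounded below for small $h$. Otherwise no sequence in $\mathcal P(\mathbb R^d)$ that is uniformly bounded below converges to $-\Delta+m$, even in the strong resolvent sense.*

Let $S_V(k)$ be the scattering matrix of $-\Delta+V$ at energy $k^2$. It acts in $L^2(\mathbb S^{d-1})$. Put $(\mathsf Cf)(\theta)=\overline{f(-\theta)}$.

**Corollary 3.** *Let $d\ge2$, $k>0$, and let $\Omega$ be any ball centred at $0$. The norm closure of $\{S_V(k):V\in C_c^\infty(\Omega;\mathbb R)\}$ consists of all unitary $S$ such that $S-1$ is compact and $\mathsf CS\mathsf C=S^*$.*

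Earlier results in this direction concern small amplitudes in the plane [N], or one incident direction and complex potentials [R].

Theorem 1 fails for $d=1$. There $1_{(-\infty,0)}R_H1_{(0,\infty)}$ has rank at most one for every Schrödinger operator, and this passes to limits. Also, one cannot require a uniform lower bound in Theorem 1, since uniformly semibounded limits of $\mathcal S(\Omega)$ generate positivity preserving semigroups. Norm resolvent convergence nevertheless controls the spectrum in every bounded interval. We do not obtain a rate in Theorem 1.

### Method

We remove a connected set $D$ of small volume and fill it with a network of wires attached to $\partial D$. A very deep potential on a wire makes it act as a massless coupling between its endpoints, of either sign. Such networks produce arbitrary nonlocal boundary conditions on $\partial D$. Convolving the underlying measure with a Gaussian and applying the ground state transform turns the whole structure into a smooth potential. The Gaussian Poincaré inequality shows that no spurious spectrum is created.

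Several ingredients have precedents. Thin fibres create nonlocal terms in [CS], auxiliary edges with vector potentials appear in [CET], and planar networks with prescribed response are built in [MS]. Mollification of singular measures is a technique of Zhikov [Z]. Lemma 4 is in the spirit of Post [P]. We prove the versions we need.

Inner products are antilinear in the first argument.

## 2. Operators in different spaces

**Lemma 4.** *Let $q_n,q\ge\|\cdot\|^2$ be closed densely defined forms in Hilbert spaces $\mathcal H_n,\mathcal H$, with operators $L_n,L$. Let $T_n:\mathcal H_n\to\mathcal H$ be contractions mapping $\operatorname{dom}q_n$ into $\operatorname{dom}q$. Assume:*

*(a) There are $\delta_n\to0$ such that $q[T_nw]\le(1+\delta_n)q_n[w]$ and $\|w\|^2-\|T_nw\|^2\le\delta_nq_n[w]$ for all $w\in\operatorname{dom}q_n$.*

*(b) For each $\eta>0$ and all large $n$, every $f$ with $\|f\|\le1$ admits a $w$ with $\|T_nw-L^{-1}f\|\le\eta$ and $q_n[w]\le q[L^{-1}f]+\eta$.*

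*Then $\|(L_n-z)^{-1}-T_n^*(L-z)^{-1}T_n\|\to0$ for nonreal $z$.*

*Proof.* We have
$$\langle f,T_nL_n^{-1}T_n^*f\rangle=\sup_w\big(2\operatorname{Re}\langle f,T_nw\rangle-q_n[w]\big).$$
For $\|f\|\le1$ and large $n$, this lies between $\langle f,L^{-1}f\rangle-3\eta$ and $(1+\delta_n)\langle f,L^{-1}f\rangle$. Hence $T_nL_n^{-1}T_n^*\to L^{-1}$ in norm.

Since $0\le1-T_n^*T_n\le1$, (a) gives $\|(1-T_n^*T_n)L_n^{-1}\|\le\delta_n^{1/2}$. Therefore
$$T_nL_n^{-1}=T_nL_n^{-1}T_n^*T_n+o(1)=L^{-1}T_n+o(1).$$
For a polynomial $F$ with $F(0)=0$ it follows that
$$F(L_n^{-1})=T_n^*T_nF(L_n^{-1})+o(1)=T_n^*F(L^{-1})T_n+o(1).$$
Now approximate $t/(1-zt)$ uniformly on $[0,1]$ by such polynomials. ∎

After adding a constant $\Lambda$, our limit forms will be of the following *standard* type. They act in a space $L^2(\nu)$. Outside a ball $B_0$, the measure $\nu$ is Lebesgue measure and the form is $\int(|\nabla w|^2+\Lambda|w|^2)$ on $H^1$ functions. The rest of the form depends only on $w|_{B_0}$. The form domain embeds compactly in $L^2(B,\nu)$ for every ball $B$.

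A *tail set* is a bounded subset of $H^1(\mathbb R^d)$ whose elements vanish on the doubled ball $2B_0$.

**Lemma 5.** *For a standard form and $z$ in the resolvent set of $L$, the image of the unit ball under $(L-z)^{-1}$ lies in $\mathcal K+\mathcal V$, where $\mathcal K$ is compact in the form norm and $\mathcal V$ is a tail set.*

*Proof.* By the resolvent identity it suffices to take $z=0$. Choose a real $\zeta\in C_c^\infty$ equal to one on $2B_0$, and split $u=L^{-1}f$ as $\zeta u+(1-\zeta)u$. The second terms form a tail set. Moreover
$$q[\zeta u]=\operatorname{Re}\langle\zeta^2u,f\rangle+\int|\nabla\zeta|^2|u|^2 .$$
If $f\rightharpoonup0$, the right side tends to zero by local compactness. So $f\mapsto\zeta u$ is compact into the form domain. ∎

A compact set has a finite $\eta$-net in any form core. So in our applications (b) follows from:

*(b′) For each $\phi$ in some form core and each tail set $\mathcal V$, we have $q_n[u]-q[u]\to0$ and $\|T_nu-u\|\to0$, uniformly for $u\in\phi+\mathcal V$.*

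## 3. Ports and networks

In Sections 3–5, $\mathcal C$ denotes the norm resolvent closure of either $\mathcal M(\Omega)$ or $\mathcal S(\Omega)$. In the second case, called the *real case*, all given matrices and operators are assumed real.

Let $D$ be a bounded connected open set with smooth boundary $\Sigma$ and $\overline D\subset\Omega$. Put $E=\mathbb R^d\setminus\overline D$, which need not be connected. Let $\tau:H^1(E)\to L^2(\Sigma)$ be the trace, and let $B_0$ contain the $1$-neighbourhood of $D$.

Points have zero capacity, so we introduce a weight that allows wires to be attached to $E$. For small $r>0$, let $P\subset\Sigma$ be a maximal set with mutual distances at least $2r$. We call its elements *ports*. Partition $\Sigma$ into Borel sets $\Sigma_p$ with $\Sigma\cap B(p,r)\subset\Sigma_p\subset B(p,2r)$.

Let $n_p$ be the unit normal at $p$ pointing into $E$. For small $r$ the cones
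$$C_p=\{p+t\theta:\ 0<t<r,\ |\theta|=1,\ \theta\cdot n_p>\tfrac12\}$$
are disjoint, lie in $E$, and have closures in $\Omega$. Put
$$\omega(x)=(r/|x-p|)^{d-1}\ \text{ on }C_p,\qquad\omega=1\ \text{ elsewhere in }E .$$
On $C_p$ we have $\omega\,dx=r^{d-1}dt\,d\theta$. In particular $\sum_p\int_{C_p}\omega=O(r)$.

Let $X\subset H^1(E)$ be the closure of $C_c^\infty(\mathbb R^d)|_E$ in the norm
$$\|w\|_X^2=\int_E(|\nabla w|^2+|w|^2)\,\omega .$$

**Lemma 6.** *The evaluations $w\mapsto w(p)$ extend continuously to $X$, and $X$ embeds compactly in $L^2(E\cap B,\omega)$ for every ball $B$. With $\tau_rw=\sum_pw(p)1_{\Sigma_p}$ and $C$ independent of $r$,*
$$\|\tau_rw-\tau w\|_{L^2(\Sigma)}^2+\sum_p\int_{C_p}|w|^2\omega\le Cr\|w\|_X^2.\tag{2}$$

*Proof.* For smooth $w$ and $t<r$, we have $|w(p+t\theta)-w(p)|^2\le r\int_0^r|\nabla w(p+t'\theta)|^2dt'$. Integration gives
$$\int_{C_p}|w-w(p)|^2\omega\le r^2\int_{C_p}|\nabla w|^2\omega.\tag{3}$$
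This proves continuity of the evaluations. Integrating only over $t<s$ gives $\int_{C_p\cap B(p,s)}|w|^2\omega\le C_rs\|w\|_X^2$. Together with Rellich's theorem away from $P$, this proves compactness.

Flatten the boundary near $p$ and rescale the Poincaré and trace inequalities of a half-ball. This gives a number $a_p$ with
$$\int_{C_p}|w-a_p|^2+r\int_{\Sigma_p}|w-a_p|^2\le Cr^2e_p,\qquad e_p=\int_{E\cap B(p,Cr)}|\nabla w|^2\omega .$$
By (3), $r^d|w(p)-a_p|^2\le Cr^2e_p$. Hence $\int_{\Sigma_p}|w-w(p)|^2\le Cre_p$. The balls $B(p,Cr)$ have bounded overlap, so summation bounds the first term in (2). By (3), the second term is at most $Cr\|\tau_rw\|^2+2r^2\|w\|_X^2\le Cr\|w\|_X^2$. ∎

A *network* consists of a finite graph $\mathcal G$ and a Hermitian matrix $N$ with the following properties.

- The vertex set is $\mathsf V=P\cup I$ with $I\subset D$, and no vertex is isolated.
- The edges are straight segments with interiors in $D$. They meet only at common endpoints.
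- $N$ is indexed by $\mathsf V$, $N_{ab}=0$ for distinct nonadjacent $a,b$, and the block $N_{II}$ is invertible.

Its *response* is the Schur complement $N_{PP}-N_{PI}N_{II}^{-1}N_{IP}$.

**Lemma 7.** *Every Hermitian matrix $\mathsf B$ indexed by $P$ is the response of a network. If $\mathsf B$ is real, $N$ can be chosen real.*

*Proof.* Start with the abstract complete graph on $P$ and $N=\mathsf B$. We add vertices one at a time, so that eliminating the new vertex by a Schur complement restores the previous matrix. This preserves the response and the invertibility of $N_{II}$. Note that eliminating a vertex $v$ with $N_{vv}=-1$ and $N_{jv}=z_j$ adds $z_j\bar z_k$ to the entry $(j,k)$.

*Subdivision.* Replace an edge $ab$ with entry $t$ by a path $a,v,b$. Take $z_a=t$ and $z_b=1$, and subtract $|t|^2$ from $N_{aa}$ and $1$ from $N_{bb}$.

Since $D$ is connected, each pair of ports can be joined by a polygonal arc with interior in $D$. Put the corners in general position and subdivide at them. If $d\ge3$ there are no crossings and we are done. If $d=2$ there are finitely many crossings, each a transversal crossing of two edges.

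*Removing a crossing.* Take a small disc in $D$ about the crossing that meets nothing else. Subdivide the two edges at the four points $1,2,3,4$, in cyclic order, where they meet its boundary. Delete the diagonals $13$ and $24$, whose entries are $t_{13},t_{24}$. Add a vertex $v$ at the crossing, joined to the four points, with
$$(z_1,z_2,z_3,z_4)=(t_{13},t_{24},1,1).$$
Add the four sides $jk$ of the quadrilateral, with entries $-z_j\bar z_k$, and subtract $|z_j|^2$ from $N_{jj}$. Eliminating $v$ cancels the sides and restores the diagonals. The new graph has one crossing fewer. ∎

## 4. Arbitrary couplings between ports

For Hermitian $\mathsf B$, let $H_{\mathsf B}$ be the operator in $L^2(E,\omega)$ defined by the form
$$\mathfrak b[w]=\int_E|\nabla w|^2\omega+\langle w|_P,\mathsf B\,w|_P\rangle,\qquad w\in X .$$
The second term is bounded on $X$ and has finite rank, so it has relative form bound zero. Put $R_{\mathsf B}=(H_{\mathsf B}-i)^{-1}$. Let $U:L^2(E,\omega)\to L^2(\mathbb R^d)$ be the isometry $Uw=\sqrt\omega\,w$, extended by zero on $D$.

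**Proposition 8.** *The Hamiltonian with resolvent $UR_{\mathsf B}U^*$ belongs to $\mathcal C$.*

*Proof.* Take a network with response $\mathsf B$. The response depends continuously on $N$, and $R_{\mathsf B}$ depends continuously on $\mathsf B$. So we may assume that $N_{ab}\neq0$ on every edge.

**Step 1: massless wires.** Parametrize each edge $e$ by arc length $s\in[0,\ell_e]$, from its endpoint $a$ to its endpoint $b$. Write
$$N_{ab}=-\sigma_e|N_{ab}|e^{-i\theta_e},\qquad\sigma_e=\pm1,$$
with $\theta_e=0$ in the real case. Choose $A\in C_c^\infty(D;\mathbb R^d)$ supported near the midpoints of the edges, parallel to each edge on that edge, and with tangential component $A_e$ satisfying $\int_eA_e\,ds=\theta_e$. In the real case take $A=0$.

For a large integer $n$, put
$$k_e=\frac{2\pi n+\sigma_e\pi/2}{\ell_e},\qquad c_e=\frac{|N_{ab}|}{k_e},\qquad\mu=\omega1_E\,dx+\sum_ec_e\,ds|_e .$$
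Let $X_{\mathcal G}\subset L^2(\mu)$ consist of the functions that lie in $X$ on $E$, lie in $H^1$ on each edge, and have a single value at each vertex. At a port this value must agree with the evaluation from $X$. On $X_{\mathcal G}$ define the closed semibounded form
$$\mathfrak h[w]=\int_E|\nabla w|^2\omega+\sum_ec_e\int_e\big(|w'-iA_ew|^2-k_e^2|w|^2\big)ds+\sum_{v\in\mathsf V}N_{vv}|w(v)|^2 .$$
Let $R_n$ be its resolvent at $i$, and let $\iota:L^2(E,\omega)\to L^2(\mu)$ be extension by zero. We claim that
$$\|R_n-\iota R_{\mathsf B}\iota^*\|\le Cn^{-1/2}.\tag{4}$$

We have $\cos k_e\ell_e=0$ and $\sin k_e\ell_e=\sigma_e$. Hence on each edge we can write $e^{-i\int_0^sA_e}w(s)=h_w(s)+y_w(s)$, where $y_w\in H_0^1(0,\ell_e)$ and
$$h_w(s)=w(a)\cos k_es+\sigma_ee^{-i\theta_e}w(b)\sin k_es .$$
Since $h_w''+k_e^2h_w=0$, integration by parts removes the cross terms between $h$ and $y$. The $h$ terms contribute
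$$c_e\big[\overline{h_u}\,h_w'\big]_0^{\ell_e}=\overline{u(a)}N_{ab}w(b)+\overline{u(b)}N_{ba}w(a).$$
Thus
$$\mathfrak h(u,w)=\int_E\nabla\bar u\cdot\nabla w\,\omega+\langle u|_{\mathsf V},Nw|_{\mathsf V}\rangle+\sum_ec_e\int_e\big(\bar y_u'y_w'-k_e^2\bar y_uy_w\big).\tag{5}$$
Also, since $c_e=O(1/n)$,
$$\|h_w\|_{L^2(\mathcal G,\mu)}\le Cn^{-1/2}\max_{\mathsf V}|w|.\tag{6}$$

Let $\|f\|\le1$ and $w=R_nf$. Then $\mathfrak h(u,w)=\langle u,f+iw\rangle$ for all $u$, and $\|f+iw\|\le2$. The Dirichlet eigenvalues of each edge satisfy
$$|(\pi j/\ell_e)^2-k_e^2|\ge\pi k_e/(2\ell_e).$$
Testing with $u\in\bigoplus_eH_0^1(e)$ therefore gives $\|y_w\|_{L^2(\mathcal G,\mu)}\le C/n$.

Next test with functions having $y_u=0$. By (5) and (6),
$$\int_E\nabla\bar u\cdot\nabla w\,\omega+\langle u|_{\mathsf V},Nw|_{\mathsf V}\rangle=\int_E\bar u(f+iw)\,\omega+\langle u|_{\mathsf V},\varrho\rangle,$$
where $\varrho\in\mathbb C^{\mathsf V}$ is independent of $u$ and $|\varrho|\le Cn^{-1/2}$. The values $u|_I$ are arbitrary, so $w|_I=N_{II}^{-1}(\varrho_I-N_{IP}w|_P)$. Substituting, we obtain
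$$\mathfrak b(u,w|_E)-i\int_E\bar uw\,\omega=\int_E\bar uf\,\omega+\langle u|_P,\varrho'\rangle,\qquad u\in X,$$
with $|\varrho'|\le Cn^{-1/2}$.

The map $H_{\mathsf B}-i$ is an isomorphism from $X$ to its antidual, and it does not depend on $n$. Hence $\|w|_E-R_{\mathsf B}\iota^*f\|_X\le Cn^{-1/2}$. In particular $w|_P$, and then $w|_I$, are bounded uniformly in $n$ and $f$. Now (6) completes the proof of (4).

**Step 2: a smooth potential on the graph.** Fix $\eta>0$, and fix $n$ so that the norm in (4) is less than $\eta$. From now on $\mu$ is fixed.

The potential part of $\mathfrak h$ is $\int|w|^2d\kappa$, where
$$\kappa=\sum_vN_{vv}\delta_v-\sum_ec_ek_e^2\,ds|_e .$$
There are real $W_j\in C_c^\infty(D)$ such that $W_j\mu\to\kappa$ weakly on $\mathcal G$, with bounded total variation. To construct them, replace each $\delta_v$ by a bump on an adjacent edge, and cut off the edge potentials near the vertices.

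The unit ball of $X_{\mathcal G}$ restricts to a precompact subset of $C(\mathcal G)$. So the forms with $\kappa$ replaced by $W_j\mu$ converge to $\mathfrak h$ uniformly on this ball, and their resolvents converge in norm. Fix $W=W_j$ such that the corresponding resolvent $R_W$ satisfies
$$\|R_W-\iota R_{\mathsf B}\iota^*\|<\eta.\tag{7}$$

Put $\Lambda=1+\|W\|_\infty$ and $b=(W+\Lambda)^{1/2}$. The shifted form
$$q[w]=\int_E|\nabla w|^2\omega+\sum_ec_e\int_e|w'-iA_ew|^2+\int b^2|w|^2d\mu$$
is standard, by Lemma 6.

Let $\mathcal D$ be the space of $\phi\in C_c^\infty(\mathbb R^d)$ whose gradient on each edge is parallel to that edge. We show that $\mathcal D$ is a core for $q$. Small radial bumps about the vertices belong to $\mathcal D$. After subtracting them, it remains to approximate elements of $H_0^1(e)$, and elements of $X$ vanishing on $P$.

- A test function on the interior of $e$ extends to an element of $\mathcal D$ that is constant in the transverse directions near $e$ and vanishes on $E$ and near the other edges.
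- An element of $X$ vanishing on $P$ is a limit of test functions vanishing on $P$. Cutting these off in balls of radius $s$ about $P$ keeps their gradients bounded, and changes them on a set whose $\omega$-measure tends to zero with $s$. Finally, a function $\phi\in C_c^\infty(\mathbb R^d\setminus P)$ can be multiplied by a cutoff equal to one on $E$ and zero near the compact set $\mathcal G\cap\operatorname{supp}\phi\subset D$. The product lies in $\mathcal D$ and vanishes on $\mathcal G$.

**Step 3: Gaussian regularization.** Let $\rho_\varepsilon$ be the centred Gaussian density with covariance $\varepsilon^2\,\mathrm{Id}$, and put
$$\psi_\varepsilon=(\mu*\rho_\varepsilon)^{1/2}.$$
The signed measure $\mu-dx$ is finite and has compact support $F\subset\Omega$. Thus, for each $\varepsilon$, the function $\psi_\varepsilon$ is smooth, bounded above and away from zero, and has bounded derivatives. As $\varepsilon\to0$, $\psi_\varepsilon-1$ and its derivatives tend to zero uniformly outside any neighbourhood of $F$.

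In $\mathcal H_\varepsilon=L^2(\psi_\varepsilon^2dx)$, with norm $\|\cdot\|_\varepsilon$, consider
$$q_\varepsilon[w]=\int\big(|(\nabla-iA)w|^2+b^2|w|^2\big)\psi_\varepsilon^2\,dx,\qquad w\in H^1(\mathbb R^d).$$
Define $T_\varepsilon:\mathcal H_\varepsilon\to L^2(\mu)$ by $T_\varepsilon w=w*\rho_\varepsilon$. For $w\in H^1$ this convolution is smooth and in $H^1$, so its restriction belongs to $X_{\mathcal G}$.

Jensen's inequality and the Gaussian Poincaré inequality give, at every point,
$$0\le|w|^2*\rho_\varepsilon-|w*\rho_\varepsilon|^2\le\varepsilon^2\,|\nabla w|^2*\rho_\varepsilon .$$
Integrate against $\mu$. We find that $T_\varepsilon$ is a contraction and that
$$\|w\|_\varepsilon^2-\|T_\varepsilon w\|_{L^2(\mu)}^2\le\varepsilon^2\|\nabla w\|_\varepsilon^2\le C\varepsilon^2q_\varepsilon[w].$$
For a bounded Lipschitz function $a$, the Cauchy–Schwarz inequality gives
$$\|T_\varepsilon(aw)-aT_\varepsilon w\|_{L^2(\mu)}\le\sqrt d\,\varepsilon\operatorname{Lip}(a)\|w\|_\varepsilon .$$
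Apply this to $b$ and to the components of $A$. Convolution commutes with $\nabla$, and tangential derivatives are bounded by full ones. Therefore $q[T_\varepsilon w]^{1/2}\le(1+C\varepsilon)q_\varepsilon[w]^{1/2}$. This proves condition (a) of Lemma 4.

To check (b′), let $u=\phi+v$ with $\phi\in\mathcal D$ fixed and $v$ in a tail set. The measures $\psi_\varepsilon^2dx$ converge vaguely to $\mu$, and $(\nabla-iA)\phi$ is parallel to the edges. Hence $q_\varepsilon[\phi]\to q[\phi]$. The terms involving $v$ are integrals outside $2B_0$, where $\psi_\varepsilon\to1$ uniformly. Also $u*\rho_\varepsilon-u\to0$ in $L^2(dx)$ and in $L^\infty(B_0)$, hence in $L^2(\mu)$, uniformly in $v$. So Lemma 4 applies.

Multiplication by $\psi_\varepsilon$ is unitary from $\mathcal H_\varepsilon$ to $L^2$. Integration by parts shows that it transforms $q_\varepsilon-\Lambda$ into the form of
$$-(\nabla-iA)^2+W+\Delta\psi_\varepsilon/\psi_\varepsilon .$$
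Multiply the last term by a fixed real cutoff in $C_c^\infty(\Omega)$ equal to one near $F$. This changes the operator by $o(1)$ in norm. The resulting operator $H_\varepsilon$ lies in $\mathcal M(\Omega)$, and in $\mathcal S(\Omega)$ in the real case. Lemma 4, with $z=\Lambda+i$, gives
$$\|R_{H_\varepsilon}-J_\varepsilon R_WJ_\varepsilon^*\|\to0,\tag{8}$$
where $J_\varepsilon:L^2(\mu)\to L^2$ is the contraction
$$J_\varepsilon g=\psi_\varepsilon T_\varepsilon^*g=\psi_\varepsilon^{-1}\big((g\mu)*\rho_\varepsilon\big).$$

**Step 4: identifying the limit.** For $g\in L^2(E,\omega)$,
$$\|J_\varepsilon\iota g-Ug\|^2\le2\|Ug\|^2-2\operatorname{Re}\langle Ug,J_\varepsilon\iota g\rangle.\tag{9}$$
If $g\in C_c(E)$, then $J_\varepsilon\iota g\to\sqrt\omega\,g$ almost everywhere on $E$. Being bounded in $L^2$, it converges weakly there, so the right side of (9) tends to zero. By density, $J_\varepsilon\iota\to U$ strongly, and hence uniformly on compact sets.

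For $g$ in a tail set, $J_\varepsilon\iota g=\psi_\varepsilon^{-1}(g*\rho_\varepsilon)$, and the right side of (9) tends to zero uniformly. Lemma 5, applied to a shift of $\mathfrak b$, now gives
$$\|(J_\varepsilon\iota-U)R_{\mathsf B}\|+\|(J_\varepsilon\iota-U)R_{\mathsf B}^*\|\to0 .$$
Together with (7) and (8), this yields $\limsup_{\varepsilon\to0}\|R_{H_\varepsilon}-UR_{\mathsf B}U^*\|\le\eta$. Since $\eta$ was arbitrary, the proposition follows. ∎

## 5. Proof of Theorem 1 for smooth potentials

### Nonlocal boundary conditions

For a bounded self-adjoint $\beta$ on $L^2(\Sigma)$, let $H^\beta$ be the operator in $L^2(E)\subset L^2$ with form $\int_E|\nabla w|^2+\langle\tau w,\beta\tau w\rangle$ on $H^1(E)$.

**Lemma 9.** *$H^\beta\in\mathcal C$.*

*Proof.* Let $q$ be this form plus $\Lambda\|w\|^2$, with $\Lambda\ge2$ so large that $q[w]\ge\frac12\|\nabla w\|^2+2\|w\|^2$. For each small $r$ take $\mathsf B_{pp'}=\langle1_{\Sigma_p},\beta1_{\Sigma_{p'}}\rangle$, and let $q_r=\mathfrak b+\Lambda$ in $L^2(E,\omega)$. By (2),
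$$q_r[w]=q[w]+\int_E(\omega-1)(|\nabla w|^2+\Lambda|w|^2)+O(r^{1/2})\|w\|_X^2.\tag{10}$$
For small $r$ it follows that $q_r[w]\ge\int_E(\frac14|\nabla w|^2+|w|^2)\omega$ and $q[w]\le(1+Cr^{1/2})q_r[w]$.

Let $T_r:L^2(E,\omega)\to L^2(E)$ be the inclusion. These bounds and (2) give condition (a). Condition (b′), with core $C_c^\infty(\mathbb R^d)|_E$, follows from (10) and $\int_E(\omega-1)=O(r)$. Since $UT_r^*g=\omega^{-1/2}g$, Lemma 4 gives
$$\|UR_{\mathsf B}U^*-\omega^{-1/2}R_{H^\beta}\,\omega^{-1/2}\|\to0\qquad(r\to0).$$
Both $R_{H^\beta}$ and its adjoint are bounded into $H^1(E)$, hence into $L^p(E)$ for some $p>2$. The function $\omega^{-1/2}$ is bounded by one and equals one outside a set of measure $O(r)$. By Hölder's inequality, $UR_{\mathsf B}U^*\to R_{H^\beta}$ in norm. Now apply Proposition 8. ∎

### Compact perturbations of the resolvent

Fix $\lambda>0$ and put $G=(H_0+\lambda)^{-1}$. For bounded self-adjoint $\Theta$, let $H[\Theta]$ be the Hamiltonian $\Theta^{-1}-\lambda$ in $(\ker\Theta)^\perp$. Its resolvent
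$$R_{H[\Theta]}=\Theta\big(1-(\lambda+i)\Theta\big)^{-1}$$
is a Lipschitz function of $\Theta$ in the operator norm.

**Lemma 10.** *Let $\phi_1,\dots,\phi_l\in L^2(D)$ be real, let $(a_{jk})$ be Hermitian, and put*
$$\Theta=G+\sum_{j,k}a_{jk}\langle G\phi_k,\cdot\rangle\,G\phi_j.\tag{11}$$
*Then $H[1_E\Theta1_E]\in\mathcal C$.*

*Proof.* Let $G_E$ be the Neumann resolvent on $E$ at $-\lambda$, and put $\gamma=(\tau G_E)^*:L^2(\Sigma)\to L^2(E)$. This operator is compact, and $\gamma g$ is the $H^1(E)$ solution of
$$\int_E(\nabla\bar v\cdot\nabla\gamma g+\lambda\bar v\,\gamma g)=\langle\tau v,g\rangle,\qquad v\in H^1(E).\tag{12}$$
With $\partial_\nu$ the outward normal derivative for $E$, Green's formula gives
$$1_EGf=G_E1_Ef+\gamma\,\partial_\nu Gf,\qquad f\in L^2(\mathbb R^d).$$
Here $\partial_\nu G:L^2\to L^2(\Sigma)$ is bounded. Since $1_E\phi_j=0$, the operator $K=1_E\Theta1_E-G_E$ on $L^2(E)$ is compact and self-adjoint, with range in $\operatorname{ran}\gamma$.

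Take a real orthonormal basis $(g_j)$ of $L^2(\Sigma)$. Define $\Gamma:\mathbb C^n\to L^2(E)$ by $\Gamma\xi=\sum_{j\le n}\xi_j\gamma g_j$. The compressions of $K$ to $\operatorname{ran}\Gamma$ converge to $K$ in norm as $n\to\infty$. So it suffices to prove $H[G_E+\Gamma M\Gamma^*]\in\mathcal C$ for Hermitian $M$.

Put $\ell w=(\langle g_j,\tau w\rangle)_{j\le n}$. Then $\ell G_E=\Gamma^*$, and $Q=\ell\Gamma$ is real symmetric by (12). By continuity we may assume that $M$ and $M^{-1}+Q$ are invertible. Choose $\beta$ so that
$$\langle\tau v,\beta\tau w\rangle=-\langle\ell v,(M^{-1}+Q)^{-1}\ell w\rangle .$$
For $u=G_Ef+\Gamma M\Gamma^*f$ we have $\ell u=(M^{-1}+Q)M\Gamma^*f$. Hence (12) gives $(H^\beta+\lambda)u=f$. Thus $H[G_E+\Gamma M\Gamma^*]=H^\beta$, and Lemma 9 applies. ∎

We now let $D$ vary. Let $\mathcal H_\Omega$ be the closure of $G\,C_c^\infty(\Omega)$ in $L^2$. Then
$$\mathcal H_\Omega^\perp=\{(H_0+\lambda)u:\ u\in H^2(\mathbb R^d),\ u=0\text{ on }\Omega\}.\tag{13}$$

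**Proposition 11.** *If $K$ is compact, self-adjoint and zero on $\mathcal H_\Omega^\perp$, then $H[G+K]\in\mathcal C$.*

*Proof.* By norm approximation we may assume that $\Theta=G+K$ has the form (11) with real $\phi_j\in C_c^\infty(\Omega)$.

For $0<\delta<\frac12$, let $\vartheta$ be the multiple of the indicator of $\bigcup_{n\in\mathbb Z^d}B(n,\delta)$ that has mean one. As $h\to0$, the functions $\phi_j^h=\vartheta(\cdot/h)\phi_j$ converge weakly to $\phi_j$. Their supports lie in a fixed compact set, so $G\phi_j^h\to G\phi_j$ in norm.

Choose $h<1$ so small that $\|G\phi_j^h-G\phi_j\|\le\delta$ for all $j$, and that all closed balls $\overline B(hn,h\delta)$ meeting the supports of the $\phi_j$ lie in $\Omega$. These balls have total volume $O(\delta^d)$. Join them by finitely many polygonal arcs in $\Omega$. The resulting compact connected set has a smooth bounded connected neighbourhood $D$, with $\overline D\subset\Omega$ and $|D|=O(\delta^d)$.

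Define $\Theta_\delta$ by (11), with $\phi_j^h$ in place of $\phi_j$. By Lemma 10, $H[1_E\Theta_\delta1_E]\in\mathcal C$. As $\delta\to0$, we have $\Theta_\delta\to\Theta$ in norm. Moreover $\Theta$ is bounded from $L^2$ to $H^2$, so $\|1_D\Theta\|\to0$ by the Sobolev and Hölder inequalities. Hence $1_E\Theta_\delta1_E\to\Theta$ in norm. ∎

### Conclusion of the proof

*Necessity.* Every operator in the three families is free outside $\Omega$, and its resolvent differs from $R_{H_0}$ by a compact operator. Those in $\mathcal S(\Omega)$ and $\mathcal P(\Omega)$ are real. Freeness and reality pass to strong limits, and compactness passes to norm limits.

*Norm limits.* Suppose that $H$ is free outside $\Omega$ and that $R_H-R_{H_0}$ is compact. By Weyl's theorem the negative spectrum of $H$ is discrete. Choose $\lambda>0$ with $-\lambda$ in its resolvent set. Then $K=(H+\lambda)^{-1}-G$ is compact, and it vanishes on $\mathcal H_\Omega^\perp$ by (13). It is real if $H$ is. Proposition 11 gives $H\in\mathcal C$.

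*Strong limits.* Identify a Hamiltonian with the self-adjoint relation
$$\operatorname{gr}H=\{(R_Hf,\ f+iR_Hf):f\in L^2\}.$$
Every self-adjoint relation arises in this way. Since $\|R_H\|\le1$, strong resolvent convergence $H_n\to H$ holds exactly when each element of $\operatorname{gr}H$ is a limit of elements of $\operatorname{gr}H_n$.

The bounded invertible map
$$\Xi(u,v)=\big(v+\lambda u,\ u-G(v+\lambda u)\big)$$
acts on relations by adding $\lambda$, inverting, and subtracting $G$. Thus $\Xi$ and $\Xi^{-1}$ preserve self-adjointness, reality and strong resolvent convergence. For bounded self-adjoint $K$ we have $\Xi^{-1}\operatorname{gr}K=\operatorname{gr}H[G+K]$.

Let $H$ be free outside $\Omega$. By (13), $\Xi\operatorname{gr}H=\operatorname{gr}K$ for a Hamiltonian $K$ with $\mathcal H_\Omega^\perp\subset\ker K$. Let $K_n$ be $\max(-n,\min(K,n))$ on $\overline{\operatorname{dom}K}$, and $n$ on its orthogonal complement. These bounded operators vanish on $\mathcal H_\Omega^\perp$ and converge to $K$ in the resolvent sense.

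Each $K_n$ is the strong limit of $\Pi_jK_n\Pi_j$, where the $\Pi_j$ are real finite rank projections increasing to the projection onto $\mathcal H_\Omega$. By Proposition 11, $H[G+\Pi_jK_n\Pi_j]\in\mathcal C$. Strong resolvent convergence is metrizable, so a diagonal sequence converges to $H$.

This proves Theorem 1 for $\mathcal M(\Omega)$ and $\mathcal S(\Omega)$. ∎

## 6. Point interactions

Let $d\in\{2,3\}$, and let $g=g_\lambda$ be the convolution kernel of $G$. Put $\tilde g(x)=g(x)$ for $x\ne0$, and
$$\tilde g(0)=-\frac{\sqrt\lambda}{4\pi}\quad(d=3),\qquad\tilde g(0)=-\frac{\log(\sqrt\lambda/2)+\gamma_{\rm Euler}}{2\pi}\quad(d=2).$$
Write $\mathsf g=(\tilde g(y-y'))_{y,y'\in Y}$ and $\Psi f=(Gf)|_Y$. The operator $-\Delta_{\alpha,Y}$ is characterized by
$$(-\Delta_{\alpha,Y}+\lambda)^{-1}=G+\Psi^*(\operatorname{diag}\alpha-\mathsf g)^{-1}\Psi\tag{14}$$
whenever the matrix is invertible [AGHH, Chapters II.1 and II.4].

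### Proof of Theorem 2

**The limit resolvent.** By (1), restriction extends to a bounded map $J:H^1\to L^2(|m|)$. Give $H^1$ the squared norm $\|\nabla u\|^2+\lambda\|u\|^2$. Put
$$\mathsf K=\mathsf K_\lambda=JJ^*,\qquad\Phi=\Phi_\lambda=JG .$$
Then $J^*=\Phi^*$ as maps into $L^2$, and $\|\mathsf K_\lambda\|\to0$ as $\lambda\to\infty$ by (1). The operator $\Phi$ is Hilbert–Schmidt, with kernel $g(x-y)$.

The kernel of $\mathsf K_\lambda$ is also $g_\lambda(x-y)$. Indeed,
$$\mathsf K_\lambda-\mathsf K_{\lambda'}=(\lambda'-\lambda)\Phi_\lambda\Phi_{\lambda'}^*$$
has kernel $g_\lambda-g_{\lambda'}$, and $m$ has no atoms by (1). Let $\lambda'\to\infty$ and use monotone convergence.

Fix $\lambda$ with $\|\mathsf K\|\le\frac12$, and let $\sigma=dm/d|m|$. Solving $u=Gf-J^*\sigma Ju$ gives
$$(-\Delta+m+\lambda)^{-1}=G-\Phi^*\sigma(1+\mathsf K\sigma)^{-1}\Phi.\tag{15}$$

**Discretization.** Let $[x]$ be the centre of the cube containing $x$. Put $\Phi_hf(x)=(Gf)([x])$ and $\sigma_h(x)=\sigma(x)1_{\{|[x]|\le1/h\}}$. Let $\mathsf K_h$ be the operator in $L^2(|m|)$ with kernel $\tilde g([x]-[y])$. Continuity of translations in $L^2$ gives $\Phi_h\to\Phi$ in Hilbert–Schmidt norm.

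We show that $\mathsf K_h\to\mathsf K$ in norm. If $[x]\ne[y]$, then $|x-y|\le3|[x]-[y]|$. Since $g$ is radially decreasing and diverges at zero, for small $h$ and all $x\ne y$ we have
$$|\tilde g([x]-[y])|\le g((x-y)/3).\tag{16}$$
Given $\lambda'$, there is $\delta>0$ such that $g_\lambda(x/3)\le4g_{\lambda'}(x)$ for $|x|\le\delta$. So the part of $\mathsf K_h-\mathsf K$ with $|x-y|\le\delta$ has norm at most $8\|\mathsf K_{\lambda'}\|$. On $|x-y|>\delta$ the kernels converge uniformly, and $|m|$ is finite. Let $h\to0$ and then $\lambda'\to\infty$.

For small $h$ we may therefore put $\varphi=(1+\mathsf K_h\sigma_h)^{-1}\Phi_hf$. This function is constant on each cube. Its values on $Y_h$ solve $(1+\mathsf g\,\mathsf m)\varphi=\Psi f$, where $\mathsf m=\operatorname{diag}(m(Q_y))$. Since $\Psi$ is onto, this matrix is invertible. As $\operatorname{diag}\alpha=-\mathsf m^{-1}$, formula (14) becomes
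$$(-\Delta_{\alpha,Y_h}+\lambda)^{-1}=G-\Phi_h^*\sigma_h(1+\mathsf K_h\sigma_h)^{-1}\Phi_h.\tag{17}$$
Since $\sigma_h\to\sigma$ strongly and $\Phi$ is compact, (17) converges in norm to (15). This proves part 1.

**The rate.** For compactly supported $m$, we have $\sigma_h=\sigma$ for small $h$. Use (16) when $|x-y|\le4h$. Otherwise use
$$|g([x]-[y])-g(x-y)|\le Ch|x-y|^{1-d}.$$
The Schur test and summation over dyadic annuli give
$$\|\mathsf K_h-\mathsf K\|\le Ch^{\min(1,\,s-d+2)}|\log h|.$$

Next, the Sobolev and Poincaré inequalities on a cube give
$$\sup_{Q_y}|u-u(y)|^2\le Ch^{2-d}\int_{Q_y}(|\nabla u|^2+h^2|\nabla^2u|^2).$$
The measure $m_h=\sum_yh^{-d}|m|(Q_y)1_{Q_y}dx$ satisfies $m_h(B(x,r))\le Cr^s$ uniformly in $h$. Hence $g*m_h\le C$, and the Schur test gives $\int|v|^2dm_h\le C\|v\|_{H^1}^2$. For $u=Gf$ we obtain
$$\|(\Phi_h-\Phi)f\|^2\le Ch^2\int|\nabla u|^2dm_h+Ch^{4-d+s}\|\nabla^2u\|^2\le Ch^2\|f\|^2 .$$
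Comparing (15) and (17) proves part 2.

**Lower bounds.** If $m\le0$, then $\Pi=-\sigma_h$ is a projection, and the right side of (17) equals
$$G+\Phi_h^*\Pi(1-\Pi\mathsf K_h\Pi)^{-1}\Pi\Phi_h\ge0 .$$
Hence $-\Delta_{\alpha,Y_h}\ge-\lambda$.

Conversely, every $-\Delta_{\alpha,Y}$ is a semibounded extension of $-\Delta|_{C_c^\infty(\mathbb R^d\setminus Y)}$, whose Friedrichs extension is $H_0$. Therefore $-\Delta_{\alpha,Y}\le H_0$. Under a uniform lower bound, the inequality $(-\Delta_{\alpha,Y}+\lambda)^{-1}\ge G$ holds for a common $\lambda$ and passes to strong limits. It gives $-\Delta+m\le H_0$, that is, $m\le0$. This proves part 3. ∎

Apply Theorem 2 to $m=V\,dx$ with $V\in C_c^\infty(\Omega;\mathbb R)$. For small $h$ we have $Y_h\subset\Omega$. So $\mathcal S(\Omega)$ lies in the norm resolvent closure of $\mathcal P(\Omega)$. This completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 3

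Put $G_z=(H_0-z)^{-1}$. For bounded self-adjoint $W$ with $W=1_\Omega W1_\Omega$, define
$$t_W(z)=W-W(H_0+W-z)^{-1}W .$$
Fix a real $\zeta\in C_c^\infty$ equal to one near $\overline\Omega$, and put
$$(Zf)(\theta)=2^{-1/2}k^{d/2-1}\widehat{\zeta f}(k\theta).$$
This operator is bounded from $H^{-2}$ to $L^2(\mathbb S^{d-1})$.

We use the following standard facts [Y]. Between suitable polynomially weighted $L^2$ spaces, $G_z$ has a norm limit at $z_0=k^2+i0$. For real $V\in C_c^\infty$, $t_V(z)$ also has a limit, and
$$S_V(k)=1-2\pi i\,Zt_V(z_0)Z^*.\tag{18}$$
This operator is unitary, differs from $1$ by a compact operator, and satisfies $\mathsf CS_V\mathsf C=S_V^*$. These three properties pass to norm limits.

**Continuity.** Suppose that $t_W(z)$ has a limit at $z_0$, and define $S_W(k)$ by (18). We claim that $S_{V_n}(k)\to S_W(k)$ whenever $V_n\in C_c^\infty(\Omega;\mathbb R)$ and $H_0+V_n\to H_0+W$ in the norm resolvent sense.

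Since $G_i-R_{H_0+W}=G_it_W(i)G_i$, we have $t_{V_n}(i)\to t_W(i)$ in norm as operators $H^2\to H^{-2}$. The identity
$$G_z-G_i=(z-i)G_i^2+(z-i)^2G_iG_zG_i$$
shows that $F_z=\zeta(G_z-G_i)\zeta$ has a norm limit at $z_0$ as an operator $H^{-2}\to H^2$. The resolvent identity gives
$$t_W(z)-t_W(i)=-t_W(i)F_zt_W(z)=-t_W(z)F_zt_W(i).$$
Thus $1+t_W(i)F_z$ is invertible on $H^{-2}$, with inverse $1-t_W(z)F_z$, and
$$t_W(z)=(1+t_W(i)F_z)^{-1}t_W(i).$$
These identities persist at $z_0$, for $W$ and for each $V_n$. Continuity of inversion proves the claim.

**Finite rank potentials.** Choose real $\phi_j\in C_c^\infty(\Omega)$, each a radial function times a real spherical harmonic, such that the vectors $e_j=Z\phi_j$ form an orthonormal basis. Then $\mathsf Ce_j=e_j$. For $j,l\le n$,
$$\langle\phi_j,G_{z_0}\phi_l\rangle=Q_{jl}+i\pi\delta_{jl},$$
where $Q$ is real symmetric.

Let $M$ be real symmetric with $M-Q$ invertible, and put
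$$W=\sum_{j,l\le n}\big((M-Q)^{-1}\big)_{jl}\langle\phi_l,\cdot\rangle\phi_j .$$
Then $t_W(z_0)$ exists and has coefficient matrix $(M+i\pi)^{-1}$. In the basis $(e_j)$,
$$S_W(k)=(M-i\pi)(M+i\pi)^{-1}\oplus1.\tag{19}$$
Theorem 1 applies to $H_0+W$. By the continuity just proved, (19) is a norm limit of scattering matrices $S_V(k)$.

Finally, let $S$ be as in the corollary. Its eigenspaces are invariant under $\mathsf C$. So $S=e^{iK}$, where $K$ is compact and has a real symmetric matrix in the basis $(e_j)$. Truncate $K$ to an $n\times n$ block. After an arbitrarily small real symmetric perturbation of that block, $e^{iK}$ has the form (19). ∎
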